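\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\dd}{\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hf}{\tfrac12}

\begin{document}
\title{\bf Static Axisymmetric Einstein Equations: All Explicit Transformations, Higher Symmetries and Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine all transformations of the static axisymmetric vacuum Einstein equations that give the new metric as an analytic function of the seed and finitely many of its derivatives. Invertibility is not assumed, and the analysis covers generalized Weyl metrics in any dimension with any number of massless scalar fields. In four-dimensional vacuum the seed-dependent transformations form a six-parameter group, generated by the Akbar--MacCallum symmetry, scalings and translations. We also find all infinitesimal symmetries of finite order. These form an infinite hierarchy, which in four dimensions has $4j+1$ new members at each order $2j+1\ge3$. If the kinetic form of the potentials is indefinite, the hierarchy yields an infinite-parameter group of finite transformations that require no integration. This happens for a class of five-dimensional Lorentzian vacuum metrics, for phantom scalar fields, and for a class of four-dimensional Lorentzian steady Ricci solitons.
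\end{abstract}

\section{Introduction}

Many exact solutions of Einstein's equations were obtained by transforming simpler ones \cite{Exact}. Buchdahl's reciprocal transformation \cite{Buchdahl} is the earliest example, and Geroch's infinite-parameter group \cite{Geroch} is among the most powerful. Usually there is a price: auxiliary potentials must be found by integration, afresh for each seed. Even for static axisymmetric metrics, where one metric function $u$ obeys a linear equation, a second function $k$ requires a quadrature. Ernst's superposition of a uniform field \cite{Ernst} simplifies this quadrature without removing it.

Akbar and MacCallum \cite{AM} discovered that superposing the Levi-Civita potential requires no integration at all. They asked whether there are other explicit transformations, which might connect the resulting one-parameter families, and they called for a systematic symmetry analysis. Later work has enlarged the setting. Gibbons and Volkov \cite{GV} collected point symmetries of Weyl metrics with an ordinary or phantom scalar. Akbar and Self \cite{AS} extended the one-parameter group to vacuum metrics with two Killing vectors in every dimension. Lim \cite{Lim} combined Buchdahl rotations with the scalar superposition of Eri\c{s} and G\"urses \cite{EG} for generalized Weyl metrics. The explicit transformations in these papers are point transformations, and we know of no completeness theorem for them.

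We answer the question of \cite{AM} at every differential order, for the generalized Weyl system in any dimension. Theorem \ref{main} characterizes all explicit transformations, including those that change the dimension or the matter content. Theorem \ref{definite} lists them when the kinetic form of the potentials is definite, as it is for diagonal vacuum metrics. Theorem \ref{higher} gives all generalized symmetries in closed form. Theorem \ref{shear} shows that an indefinite kinetic form always admits explicit transformations of arbitrarily high order, with infinitely many parameters.

The existence of higher symmetries contrasts with the unreduced vacuum equations, which have only scalings and diffeomorphisms \cite{AT}. For two Killing vectors that are not hypersurface-orthogonal, Marvan \cite{Marvan} noted that the recursion operators produce no infinite series of local symmetries. Higher symmetries of the \emph{linear} equation for $u$, an Euler--Darboux equation, were studied by Shemarulin \cite{Shem} and by Catalano Ferraioli, Manno and Pugliese \cite{CMP}; see \cite{OP} for the analogous Klein--Gordon problem. We reprove what we need about that equation in Lemma \ref{algebra} and claim no novelty for it. The problems solved here are to include $k$, and to treat finite transformations that may mix the coordinates with derivatives of the fields.

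\section{The Systems}

{\it Weyl system}: Let $\ip{\,}{\,}$ be a nondegenerate symmetric form on $\R^n$, $n\ge1$, with matrix $\eta$. We write $W(\eta)$ for the system
\begin{equation}
u_{\rho\rho}+\frac{u_\rho}{\rho}+u_{zz}=0,\qquad
k_\rho=\rho\bigl(\ip{u_\rho}{u_\rho}-\ip{u_z}{u_z}\bigr),\qquad
k_z=2\rho\ip{u_\rho}{u_z},\label{W}
\end{equation}
where $u$ takes values in $\R^n$. Solutions of the first equation will be called harmonic. The $(n+3)$-dimensional metric
\begin{equation}
\dd s^2=\sum_{A=1}^n\pm e^{2u^A}(\dd t^A)^2+e^{-2\sum u^A}\bigl[e^{2k}(\dd\rho^2+\dd z^2)+\rho^2\dd\phi^2\bigr]\label{metric}
\end{equation}
is Ricci-flat exactly when \eqref{W} holds with $\ip uu=\hf\sum(u^A)^2+\hf(\sum u^A)^2$ \cite{ER}. The case $n=1$ is the system of \cite{AM}. Each massless scalar field adds a positive square to $\ip uu$, or a negative square if it is a phantom \cite{GV,Lim}.

Indefinite forms also occur in vacuum. Take $n=2$, both signs positive, $u^{1,2}=f\pm ig$ and $t^{1,2}=(\psi\pm it)/\sqrt2$. Then \eqref{metric} becomes the real Lorentzian metric
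\begin{equation}
\begin{gathered}
\dd s^2=G+e^{-4f}\bigl[e^{2k}(\dd\rho^2+\dd z^2)+\rho^2\dd\phi^2\bigr],\qquad \ip uu=3f^2-g^2,\\
G=e^{2f}\bigl[\cos 2g\,(\dd\psi^2-\dd t^2)-2\sin 2g\,\dd\psi\,\dd t\bigr].
\end{gathered}\label{five}
\end{equation}
This stationary class contains the Chodos--Detweiler wormhole \cite{CD}; see also \cite{Clement}.

\medskip\noindent
{\it Characteristic form and cylindrical waves}: With $x=z+i\rho$, $y=z-i\rho$ and $r=x-y$, the system reads
\begin{equation}
u_{xy}=\frac{u_x-u_y}{2r},\qquad k_x=r\ip{u_x}{u_x},\qquad k_y=-r\ip{u_y}{u_y},\label{char}
\end{equation}
and it implies $k_{xy}=-\ip{u_x}{u_y}$. Einstein--Rosen waves obey the same equations with $x=t+\rho$, $y=t-\rho$. The classification below, written in terms of $x$ and $y$, applies to them too.

\medskip\noindent
{\it Operators}: The function $\hat u=r^{1/2}u$ satisfies $\hat u_{xy}=\hat u/4r^2$, which is invariant when the same M\"obius map is applied to $x$ and $y$. So for each real polynomial $\xi(s)$ of degree at most two, the operator
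\begin{equation}
L_\xi=\xi(x)\partial_x+\xi(y)\partial_y+\tfrac14\bigl(\xi'(x)+\xi'(y)\bigr)
\end{equation}
preserves harmonicity. It acts on $\hat u$ as the vector field $\xi(x)\partial_x+\xi(y)\partial_y$, and we denote contraction with this field by $\iota_\xi$. Put
\[
P=L_1=\partial_z,\quad E=L_s-\hf=\rho\partial_\rho+z\partial_z,\quad Q=L_{s^2}=(z^2-\rho^2)\partial_z+2z\rho\partial_\rho+z .
\]
On harmonic functions,
\begin{equation}
[P,E]=P,\qquad [E,Q]=Q,\qquad [P,Q]=2E+1,\qquad QP=E^2.\label{rel}
\end{equation}
Let $\A$ be the real algebra of operators on harmonic functions generated by $1$ and the $L_\xi$.

\medskip\noindent
{\it Currents}: For harmonic $v,w$ define the closed one-forms
\begin{align*}
B(v,w)&=r\ip{v_x}{w_x}\,\dd x-r\ip{v_y}{w_y}\,\dd y,\\
\sigma(v,w)&=\tfrac r2\bigl(\ip v{w_x}-\ip{v_x}w\bigr)\dd x-\tfrac r2\bigl(\ip v{w_y}-\ip{v_y}w\bigr)\dd y\\
&=\rho\bigl(\ip v{w_\rho}-\ip{v_\rho}w\bigr)\dd z-\rho\bigl(\ip v{w_z}-\ip{v_z}w\bigr)\dd\rho .
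\end{align*}
Thus $\dd k=B(u,u)$. Differentiation gives
\begin{equation}
B(v,w)=\sigma(Pw,v)+\dd\bigl(\rho\ip v{w_\rho}\bigr).\label{Bsigma}
\end{equation}
Cartan's formula, applied to $\sigma$ written in terms of $\hat v$ and $\hat w$, gives $\sigma(L_\xi v,w)+\sigma(v,L_\xi w)=\dd\,\iota_\xi\sigma(v,w)$.

Now let $T=\Lambda L_{\xi_1}\cdots L_{\xi_N}$, where $\Lambda$ is a constant matrix mapping $(\R^n,\eta)$ to $(\R^m,\tilde\eta)$. Define $\Lambda^\dagger=\eta^{-1}\Lambda^{\sf T}\tilde\eta$, $T^\dagger=(-1)^N\Lambda^\dagger L_{\xi_N}\cdots L_{\xi_1}$, and
\begin{equation}
J_T(v,w)=\sum_{i=1}^N(-1)^{i-1}\iota_{\xi_i}\sigma\bigl(\Lambda L_{\xi_{i+1}}\cdots L_{\xi_N}v,\;L_{\xi_{i-1}}\cdots L_{\xi_1}w\bigr).\label{J}
\end{equation}
The differential of this sum telescopes:
\begin{equation}
\sigma(Tv,w)-\sigma(v,T^\dagger w)=\dd J_T(v,w).\label{green}
\end{equation}
We extend $\dagger$ and $J$ linearly to matrices over $\A$. By \eqref{green} and Lemma \ref{basic}(a),(c) below, neither depends on how $T$ is written. Note that $P^\dagger=-P$ and $E^\dagger=-E-1$.

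\section{Symmetries and Explicit Transformations}

The transformation of \cite{AM} is
\begin{equation}
(u,k)\to(u+\alpha\ln\rho,\;k+2\alpha u+\alpha^2\ln\rho).\label{AMsym}
\end{equation}
To look for others we must say what ``explicit'' means.

A \emph{local function} is an analytic function of $\rho,z,k,u$ and finitely many derivatives of $u$, defined on a connected open set of jets of solutions. An \emph{explicit transformation} from $W(\eta)$ to $W(\tilde\eta)$ is given by local functions $\tilde\rho,\tilde u,\tilde k,\partial_\rho\tilde z,\partial_z\tilde z$, with $\dd\tilde\rho\wedge\dd\tilde z\neq0$. We require that every seed with jets in the domain give a solution $(\tilde u,\tilde k)$ of $W(\tilde\eta)$ in the coordinates $(\tilde\rho,\tilde z)$. The sign of $\tilde\rho$ is immaterial. We identify transformations that agree on an open set, so domains may be shrunk freely. A transformation is \emph{constant} if $\tilde u$ is one fixed function of $(\tilde\rho,\tilde z)$, whatever the seed.

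\begin{remark}
Only the derivatives of $\tilde z$ are required to be local. The definition therefore covers covariant formulas for the new metric components, such as the warped form of \eqref{AMsym} in \cite{AM}. Indeed those components determine $\tilde\rho$, $\tilde u$, $\tilde k$ and the Hodge dual $\dd\tilde z$ of $\dd\tilde\rho$ without integration.
\end{remark}

\begin{theorem}\label{main}
Every non-constant explicit transformation from $W(\eta)$ on $\R^n$ to $W(\tilde\eta)$ on $\R^m$ has, up to the sign of $\tilde\rho$, the form
\begin{equation}
\tilde z+i\tilde\rho=\frac{ax+b}{cx+d},\qquad \tilde u=|(cx+d)(cy+d)|^{1/2}\,(Su+h).\label{form}
\end{equation}
Here $a,b,c,d$ are real with $ad-bc=\pm1$, $S$ is a nonzero $m\times n$ matrix over $\A$, $h$ is a fixed harmonic function, and for some real $\gamma$
\begin{equation}
S^\dagger LS=\gamma P,\qquad S^\dagger Lh=0,\qquad\text{where } L=L_{(cs+d)^2}.\label{crit}
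\end{equation}
Conversely, all such data define an explicit transformation. The function $\tilde k-\gamma k$ is independent of $k$ and unique up to a constant.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}

We use jet coordinates adapted to the Laplace cascade, in the spirit of \cite{AK}. By analyticity we may treat $x$ and $y$ as independent complex variables. Starting from $U_0=u$, define $U_j$ for $j\in\mathbb Z$ by
\begin{equation}
\partial_xU_j=-\partial_yU_{j+1}=\frac{j+\hf}{r}\,(U_{j+1}-U_j),\label{ladder}
\end{equation}
using the $x$-derivative to go up and the $y$-derivative to go down. For $j>0$, $U_j$ and $U_{-j}$ are nonzero multiples of $\partial_x^ju$ and $\partial_y^ju$ plus lower terms. Hence the $U_j$ with $|j|\le N$ determine the $N$-jet of $u$. The harmonic function $u_s=[(s-x)(s-y)]^{-1/2}$ has
\begin{equation}
U_j=\Bigl(\frac{s-y}{s-x}\Bigr)^ju_s .\label{test}
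\end{equation}
By the Vandermonde determinant, combinations of the $u_s$ realize all values of finitely many $U_j$ at a point. So $x,y,k,U_j$ are independent coordinates, and linear identities may be checked on the $u_s$. In this way one sees that both equations \eqref{ladder} hold for every $j$, and that
\begin{equation}
r\,\partial_x\partial_yU_j=(\hf-j)\partial_xU_j-(\hf+j)\partial_yU_j .\label{second}
\end{equation}

The total derivatives $D_x,D_y$ are given by \eqref{ladder} together with
\[
D_xk=\tfrac1{4r}\ip{U_1-U_0}{U_1-U_0},\qquad D_yk=-\tfrac1{4r}\ip{U_{-1}-U_0}{U_{-1}-U_0}.
\]
Let $\delta$ be the exterior derivative at fixed $x,y$, realized on functions as the contact form $\delta F=\dd F-(D_xF)\dd x-(D_yF)\dd y$. Put $\theta_j=\delta U_j$ and $\kappa=\delta k$. The total derivatives act on contact forms as Lie derivatives and commute with $\delta$.

The \emph{top} and \emph{bottom} indices of a function or form are the largest and smallest $j$ for which $U_j$, respectively $\theta_j$, occurs. Since $j+\hf\ne0$, $D_x$ raises a top index $p\ge1$ by exactly one, and $D_y$ lowers a bottom index $q\le-1$ by exactly one. If $k$, respectively $\kappa$, is absent, this is true for all $p$ and $q$. Finally, we write $\simeq$ between one-forms that differ by the total differential of a local function not involving $k$.

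\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] If $F$ is local and $D_yF$ or $D_xF$ depends only on $x,y$, then so does $F$.
\item[(b)] No nonzero one-form or two-form in $\kappa$ and the $\theta_j$, with local coefficients, is annihilated by both $D_x$ and $D_y$.
\item[(c)] If $v_0$ is a fixed harmonic function and $\sigma(v_0,u)\simeq0$, then $v_0=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Consider $D_yF$. The bottom index of $F$ cannot be negative. Then $D_yF$ is a polynomial in $U_{-1}$ with quadratic part $-F_k\ip{U_{-1}}{U_{-1}}/4r$, so $F_k=0$. Now $F$ can have no bottom index at all.

(b) The top and bottom indices show that such a form $\Omega$ involves only $\kappa$ and $\theta_0$. The terms with $\theta_1$ in $D_x\Omega$, and those with $\theta_{-1}$ in $D_y\Omega$, show that $\Omega$ has zero contraction with both vectors $e\cdot\partial_u+\ip{U_{\pm1}-U_0}{e}\partial_k$, for every $e\in\R^n$. These vectors span the $(u,k)$ directions, so $\Omega=0$.

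(c) The top and bottom indices show that a potential has the form $F(x,y,u)$. The coefficient of $u_x\dd x$ gives $F_u=\frac r2\eta v_0$, and that of $u_y\dd y$ gives $F_u=-\frac r2\eta v_0$.
\end{proof}

Write $X=\tilde z+i\tilde\rho$, $Y=\tilde z-i\tilde\rho$ and $R=X-Y$.

\begin{lemma}\label{coords}
For a non-constant explicit transformation, $X=X(x)$ and $Y=Y(y)$, after exchanging $X$ and $Y$ if necessary.
\end{lemma}
\begin{proof}
The derivatives with respect to the new coordinates are $\tilde D_X=\lambda_1D_x+\lambda_2D_y$ and $\tilde D_Y=\mu_1D_x+\mu_2D_y$, with local coefficients and $\lambda_1\mu_2\ne\lambda_2\mu_1$. The functions $\tilde U_j$ built from $\tilde u$ are local. If $\tilde z$ is not local, adjoin it as a further coordinate, with contact form $\zeta=\delta\tilde z$. Then $D_x\zeta$ and $D_y\zeta$ are combinations of $\kappa$ and the $\theta_l$. If $\tilde z$ is local, ignore the references to $\zeta$ below.

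The forms
\[
\omega_j=\dd\tilde U_j-(\tilde D_X\tilde U_j)\,\dd X-(\tilde D_Y\tilde U_j)\,\dd Y
\]
are combinations of $\zeta,\kappa,\theta_l$ with local coefficients. If $\omega_0=0$, the transformation is constant. So some component of $\omega_0$ is nonzero, and we keep only that component of each $\omega_j$. Lie derivatives along $\tilde D_X,\tilde D_Y$ commute with $\dd$ and annihilate $\dd X,\dd Y$. Hence the $\omega_j$ satisfy \eqref{ladder} and \eqref{second} in the variables $X,Y$. On contact forms the Lie derivative is linear over functions in the total vector field. Thus the span $\mathcal M$ of the $\omega_j$, over quotients of local functions, is stable under $D_x$ and $D_y$.

We claim that $\mathcal M$ contains a nonzero combination of the $\theta_l$ alone. Suppose an element involves $\zeta$, and normalize it to $\zeta+\omega$. Its two total derivatives are free of $\zeta$. If both vanished, Lemma \ref{basic}(b) would give $\delta\omega=0$, so locally $\omega=\delta F$. The total derivatives of $\tilde z+F$ would then depend only on $x,y$, making $\tilde z$ local. So $\mathcal M$ has a nonzero element free of $\zeta$. If this element involves $\kappa$, normalize that coefficient to $1$. Its total derivatives are free of $\kappa$, and by Lemma \ref{basic}(b) they are not both zero. This proves the claim.

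Applying powers of $D_x$, we see that the top indices of the $\omega_j$ are unbounded. Choose $\omega_j$ with top index $p\ge1$ exceeding those of $D_x\zeta$ and $D_y\zeta$. In equation \eqref{second} for $\omega_j$, the form $\theta_{p+2}$ occurs only through $\lambda_1\mu_1D_x^2\omega_j$. Hence $\lambda_1\mu_1=0$. Bottom indices give $\lambda_2\mu_2=0$ in the same way.

After a possible exchange, therefore, $D_yX=D_xY=0$. The local function $D_xX$ is annihilated by $D_y$, so it is a function of $x$ by Lemma \ref{basic}(a). Likewise $D_yY$ is a function of $y$. By the same lemma $R$ depends only on $x,y$, and the result follows.
\end{proof}

\begin{lemma}\label{linear}
Let $F$ be a scalar local function which, on every seed, is harmonic in the variables $X(x),Y(y)$. Then $F=\sum_jF_j(x,y)\cdot U_j+F_*(x,y)$.
\end{lemma}
\begin{proof}
The function $H=R^{1/2}F$ satisfies $D_xD_yH=VH$, where $V=X'Y'/4R^2\neq0$. Apply $\delta$, and write $\delta H=H_k\kappa+\sum H_l\cdot\theta_l$. The term $H_k\kappa$ contributes only to $\kappa,\theta_0,\theta_{\pm1}$. So for $l\ge1$, by \eqref{ladder} and \eqref{second}, the coefficient of $\theta_{l+1}$ expresses $D_y(r^{l-1/2}H_l)$ linearly through $H_{l+1}$, $H_{l+2}$ and their total derivatives, with coefficients depending on $x,y$. Descending induction and Lemma \ref{basic}(a) show that $H_l$ depends only on $x,y$ for $l\ge1$. The same holds for $l\le-1$. Thus
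\[
H=\sum_{l\neq0}H_l(x,y)\cdot U_l+K(x,y,u,k).
\]
The terms of $D_xD_yH-VH$ that are nonlinear in $(u_x,u_y)$ are
\begin{multline*}
K_{kk}k_xk_y+(K_{uk}\cdot u_x)k_y+(K_{uk}\cdot u_y)k_x+K_{yk}k_x+K_{xk}k_y\\
+\bigl[K_{uu}(u_x,u_y)-K_k\ip{u_x}{u_y}\bigr].
\end{multline*}
By \eqref{char} these six terms have different bidegrees in $(u_x,u_y)$, so each vanishes. Hence $K_k$ is constant and $K_{uu}=K_k\eta$. Differentiating $D_xD_yH=VH$ with respect to $k$ gives $VK_k=0$. So $K_k=0$ and $K_{uu}=0$.
\end{proof}

\begin{lemma}\label{mobius}
Suppose that a nonzero operator $u\mapsto\sum F_j(x,y)U_j$ on scalar functions sends all harmonic functions to functions harmonic in $X(x),Y(y)$. Then $X$ and $Y$ are the same M\"obius function of their arguments.
\end{lemma}
\begin{proof}
Work on a polydisc where $r,R,X',Y'$ do not vanish, and put $\mu=rX'/R$, $\nu=rY'/R$. The functions $\tilde U_j$ built from the image satisfy
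\begin{equation}
rD_x\tilde U_j=\mu(j+\hf)(\tilde U_{j+1}-\tilde U_j),\qquad rD_y\tilde U_j=\nu(j-\hf)(\tilde U_{j-1}-\tilde U_j).\label{tl}
\end{equation}
So the top and bottom indices both increase by one from $\tilde U_j$ to $\tilde U_{j+1}$. If $p,q$ are those of $\tilde U_0$, then
\begin{equation}
\tilde U_j=\sum_{i=q}^p\alpha_i(j)\,U_{j+i},\qquad \alpha_q(0)\not\equiv0,\label{band}
\end{equation}
where the $\alpha_i(j)$ are holomorphic in $x,y$.

Put $\beta_i(j)=\mu^j\alpha_i(j)$ and $\beta_{p+1}=0$. The coefficient of $U_{j+i+1}$ in the first equation \eqref{tl} gives
\[
(j+\hf)\beta_i(j+1)-(j+i+\hf)\beta_i(j)=\Bigl[r\partial_x-jr\frac{\mu_x}{\mu}-(j+i+\tfrac32)+\mu(j+\hf)\Bigr]\beta_{i+1}(j).
\]
The homogeneous recurrence is solved by $\Gamma_i(j)=\Gamma(j+i+\hf)/\Gamma(j+\hf)$. This is a rational function of $j$ with no integer zeros or poles. By descending induction on $i$, using Cauchy's estimate for $\partial_x$, every $\beta_i(j)$ grows at most polynomially as $j\to\pm\infty$, locally uniformly in $x,y$.

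The lowest term of the second equation \eqref{tl} gives $(j+q-\hf)\alpha_q(j)=\nu(j-\hf)\alpha_q(j-1)$. Therefore
\[
\beta_q(j)=(\mu\nu)^j\,\alpha_q(0)\,\Gamma_q(0)/\Gamma_q(j).
\]
Polynomial growth in both directions forces $|\mu\nu|=1$ on an open set, so the holomorphic function $\mu\nu$ is constant. Applying $\partial_x\partial_y\ln$ to $X'Y'/R^2=\mu\nu/r^2$ now gives $X'Y'/R^2=1/r^2$.

Integrating in $y$, we find that $X'/(X-Y)-1/(x-y)$ depends only on $x$. Hence $Y$ is a M\"obius function of $y$. Composing $X$ and $Y$ with its inverse, we may assume $Y=y$. Then $(X-y)^2=X'(x-y)^2$ for all $y$, so $X=x$.
\end{proof}

Let $\A_N\subset\A$ be the span of the products of at most $N$ operators $L_\xi$. The \emph{symbol} of an element of $\A_N$ is its coefficient of $\partial_x^Nu$, after mixed derivatives have been eliminated. The symbol of $L_{\xi_1}\cdots L_{\xi_N}$ is $\xi_1(x)\cdots\xi_N(x)$.

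\begin{lemma}\label{algebra}
Every real linear differential operator of order at most $N$ that preserves harmonicity acts as an element of $\A_N$. The symbol identifies $\A_N/\A_{N-1}$ with the real polynomials of degree at most $2N$.
\end{lemma}
\begin{proof}
Every such polynomial is a symbol, so $\dim\A_N\ge\sum_{l=0}^N(2l+1)=(N+1)^2$. It suffices to show that the complex space of all harmonicity-preserving operators of order at most $N$ has dimension at most $(N+1)^2$.

Fix a point $(x_0,y_0)$ and let $r_0=x_0-y_0$. By \eqref{band}, such an operator acts on the values $U_j(x_0,y_0)$ by a matrix supported on the diagonals $|i|\le N$. This matrix determines the operator, because it determines the Taylor series of every image. Using \eqref{test} and $L_\xi u_s=-(\xi(s)\partial_s+\hf\xi'(s))u_s$, we find that the choices $\xi=(s-x_0)(s-y_0)$, $(s-y_0)^2$ and $(s-x_0)^2$ act respectively as
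\[
U_j\mapsto r_0\,j\,U_j,\qquad U_j\mapsto r_0(j+\hf)U_{j+1},\qquad U_j\mapsto r_0(j-\hf)U_{j-1}.
\]
Commutators with $L_\xi$ do not raise the order. Commutation with the first matrix splits our space into subspaces $\mathcal V_i$, each supported on one diagonal. Commutation with the second maps $\mathcal V_i$ to $\mathcal V_{i+1}$. Its kernel has dimension at most one, since it is defined by a first-order recurrence with nonzero coefficients. The third maps $\mathcal V_i$ to $\mathcal V_{i-1}$ with the same property. So $\dim\mathcal V_{\pm i}\le N+1-i$ for $0\le i\le N$, and these bounds add up to $(N+1)^2$.
\end{proof}

In particular, symbols multiply, $\A$ has no zero divisors, and $\dagger$ multiplies a scalar symbol of order $N$ by $(-1)^N$.

\begin{lemma}\label{trivial}
Let $Z=-Z^\dagger$ be a matrix over $\A$ and let $v_0$ be harmonic. Then $\sigma(Zu,u)+2\sigma(v_0,u)\simeq0$ only if $Z=0$ and $v_0=0$.
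\end{lemma}
\begin{proof}
Linearize at a seed $u_0$ in the direction $v$. By \eqref{green} the result is $2\sigma(Zu_0+v_0,v)\simeq0$. So $Zu_0+v_0=0$ by Lemma \ref{basic}(c), and the jets of $u_0$ fill an open set.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
By Lemmas \ref{coords} and \ref{linear}, $\tilde u$ is affine in the $U_j$, with nonzero linear part. Lemma \ref{mobius} applied to a nonzero entry shows that the coordinate change is a M\"obius map. It is real because $\tilde\rho,\tilde z$ are real. Since $R=\epsilon r/[(cx+d)(cy+d)]$ with $\epsilon=ad-bc$, the function $w=|(cx+d)(cy+d)|^{-1/2}\tilde u$ is harmonic in $x,y$. Lemma \ref{algebra} now gives $w=Su+h$, which is \eqref{form}.

It remains to decide when $\tilde k$ is local. Under the substitution $\tilde u\mapsto w$, the form $\sigma$ is multiplied by $\epsilon$, and $\partial_{\tilde z}$ becomes $\epsilon L$. So \eqref{Bsigma} shows that the required differential of $\tilde k$ is $\simeq\sigma(Lw,w)$. This differential does not involve $k$. Hence $\partial\tilde k/\partial k$ is annihilated by $D_x$ and $D_y$, and is a constant $\gamma$.

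A local $\tilde k$ therefore exists exactly when $\sigma(Lw,w)-\gamma B(u,u)\simeq0$ for some $\gamma$. The closed form $\sigma(Lh,h)$ depends only on $x,y$, so it is $\simeq0$. By \eqref{Bsigma} and \eqref{green},
\[
\sigma(Lw,w)-\gamma B(u,u)\simeq\sigma\bigl((S^\dagger LS-\gamma P)u,u\bigr)+2\sigma(S^\dagger Lh,u).
\]
By Lemma \ref{trivial} this is $\simeq0$ exactly when \eqref{crit} holds. Uniqueness follows from Lemma \ref{basic}(a).
\end{proof}

\subsection{Group Properties and the Solution Space}

For a definite form the conditions \eqref{crit} can be solved completely.

\begin{theorem}\label{definite}
If $\tilde\eta$ is definite, the non-constant explicit transformations from $W(\eta)$ to $W(\tilde\eta)$ are exactly
\begin{equation}
\begin{gathered}
\tilde\rho=|\lambda|\rho,\qquad \tilde z=\lambda z+z_0,\qquad \tilde u=\Lambda(u+\alpha\ln\rho+\beta)+u^\perp,\\
\tilde k=\gamma\bigl(k+2\ip\alpha u+\ip\alpha\alpha\ln\rho\bigr)+k^\perp .
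\end{gathered}\label{group}
\end{equation}
Here $\lambda\ne0$, $\alpha,\beta\in\R^n$, and $\Lambda$ is a constant matrix with $\Lambda^{\sf T}\tilde\eta\Lambda=\gamma\eta$, $\gamma\ne0$. The pair $(u^\perp,k^\perp)$ is a fixed solution of $W(\tilde\eta)$ with $u^\perp$ orthogonal to the image of $\Lambda$.
\end{theorem}
\begin{proof}
Let $S$ have order $N$, with symbol the nonzero real polynomial matrix $F$. The symbol of $S^\dagger LS$ in order $2N+1$ is $(-1)^N(cx+d)^2\eta^{-1}F^{\sf T}\tilde\eta F$. This is nonzero because $\tilde\eta$ is definite. So \eqref{crit} forces $N=0$, $c=0$ and $\gamma\neq0$.

With $\Lambda=|d|S$, the conditions become $\Lambda^{\sf T}\tilde\eta\Lambda=\gamma\eta$ and $\partial_z\Lambda^\dagger h=0$. The harmonic functions independent of $z$ are $\alpha\ln\rho+\beta$, which gives $\tilde u$. The formula for $\tilde k$ follows from $B(u,\alpha\ln\rho)=\dd\ip\alpha u$.
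\end{proof}

For $\tilde\eta=\eta$ we have $u^\perp=0$ and $k^\perp$ constant. Then \eqref{group} is a Lie group of dimension $4+n(n+3)/2$, in which the parameters $\alpha,\beta,k^\perp$ form a Heisenberg group. The transformations of \cite{AS}, restricted to metrics \eqref{metric}, all lie in this group. The term $u^\perp$ is the superposition of \cite{EG}.

For $n=1$ the dimension is six. Apart from additive constants and affine changes of the coordinates, only \eqref{AMsym} and the scaling $(u,k)\to(\Lambda u,\Lambda^2k)$ remain. This settles the question of \cite{AM}: \emph{no further non-constant explicit transformation, of any differential order, connects their families}. In particular, the quadrature in Ernst's method cannot be eliminated.

\subsection{Higher Symmetries}

Infinitesimally there is much more. A generalized symmetry in evolutionary form \cite{Olver} is a pair of local functions $(\varphi,\chi)$, the variations of $u$ and $k$, that solves the linearized system. That is, $\varphi$ is harmonic and $\dd\chi=2B(u,\varphi)$.

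\begin{theorem}\label{higher}
For any $\eta$, the generalized symmetries of $W(\eta)$ are exactly
\begin{align}
\varphi&=\gamma u+\alpha\ln\rho+\beta+Au+CEu+Tu_z,\label{phi}\\
\chi&=2\gamma k+2\ip\alpha u+k_0+\iota_sB(u,Cu)+2\rho\ip{Tu_z}{u_\rho}-J_T(u_z,u_z).\label{chi}
\end{align}
Here $\gamma,k_0\in\R$ and $\alpha,\beta\in\R^n$, the matrices $A=-A^\dagger$ and $C=C^\dagger$ are constant, and $T=T^\dagger$ is any self-adjoint $n\times n$ matrix over $\A$. All these data are uniquely determined by the symmetry. Modulo lower orders, the matrices $T$ supply $\hf(2N+1)\,n\,(n+(-1)^N)$ independent symmetries of order $N+1$.
\end{theorem}
\begin{proof}
Lemmas \ref{linear} and \ref{algebra} give $\varphi=Su+h$. As before, $\partial\chi/\partial k$ is a constant, say $2\gamma$. Put $S_0=S-\gamma$. By \eqref{Bsigma} and \eqref{green},
\[
2B(u,\varphi)-2\gamma B(u,u)\simeq\sigma\bigl((PS_0+S_0^\dagger P)u,u\bigr)+2\sigma(Ph,u).
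\]
By Lemma \ref{trivial}, a local $\chi$ exists exactly when $h=\alpha\ln\rho+\beta$ and
\begin{equation}
PS_0+S_0^\dagger P=0.\label{skew}
\end{equation}

Use \eqref{rel} to move $Q$ to the left and $P$ to the right, and to replace $E^2$ by $QP$. This gives
\[
S_0=TP+\sum_{l\ge0}Q^l(A_l+C_lE)
\]
with constant matrices $A_l,C_l$. By \eqref{skew}, $S_0$ preserves the harmonic functions independent of $z$. Now $E1=0$ and $E\ln\rho=1$, while $Q^l1$ is a polynomial equal to $l!\,z^l$ on the axis. Applying $S_0$ first to constant vectors, and then to constant vectors times $\ln\rho$, shows that $A_l=C_l=0$ for $l\ge1$. The same test shows that $A=A_0$ and $C=C_0$, and hence $T$, are unique.

Equation \eqref{skew} now reads
\[
\bigl[P(T-T^\dagger)+A+A^\dagger+(C-C^\dagger)(E+1)\bigr]P=0 .
\]
Cancelling $P$ and taking the adjoint gives $(T-T^\dagger)P+A+A^\dagger+(C-C^\dagger)E=0$. The same test yields $A^\dagger=-A$, $C^\dagger=C$ and $T^\dagger=T$. These conditions are clearly also sufficient.

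To obtain $\chi$, note that $B(u,Au)=0$, and that Cartan's formula for the dilation $E$ gives $2B(u,CEu)=\dd\,\iota_sB(u,Cu)$. Also, by \eqref{Bsigma} and \eqref{green},
\[
2B(Tu_z,u)=2\sigma(u_z,Tu_z)+2\,\dd\bigl(\rho\ip{Tu_z}{u_\rho}\bigr),\qquad 2\sigma(u_z,Tu_z)=-\dd J_T(u_z,u_z).
\]
Finally, the symbol $F$ of a self-adjoint $T$ of order $N$ has degree at most $2N$ and satisfies $F^\dagger=(-1)^NF$. Every such $F$ occurs, as one sees by replacing any $T$ with that symbol by $\hf(T+T^\dagger)$. This gives the count.
\end{proof}

For four-dimensional vacuum there are thus $4j+1$ new symmetries at each order $2j+1\geq3$, and none at positive even orders. The simplest, with $T=P^2$, is
\begin{equation}
\varphi=u_{zzz},\qquad \chi=2\rho\,(u_\rho u_{zzz}-u_{z\rho}u_{zz}+u_zu_{zz\rho}).\label{third}
\end{equation}

\subsection{Infinite-Parameter Families of Transformations}

Let $\mathcal S$ be the infinite-dimensional space of scalar operators $S=CE+TP$, with $C\in\R$ and $T=T^\dagger\in\A$. It contains all odd powers of $\partial_z$. For a scalar harmonic function $w$, put
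\begin{equation}
\chi_S(w)=C\bigl[\rho^2(w_\rho^2-w_z^2)+2\rho z\,w_\rho w_z\bigr]+2\rho\,w_\rho\,Tw_z-J_T(w_z,w_z).\label{chiS}
\end{equation}
Theorem \ref{higher} with $n=1$, $\eta=1$ says that $\dd\chi_S(w)=2B(w,Sw)$.

\begin{theorem}\label{shear}
Let $\eta$ be indefinite, let $e\ne0$ be a null vector, and put $p=\ip eu$. For every $S\in\mathcal S$, the map
\begin{equation}
(u,k)\to\bigl(u+e\,Sp,\;k+\chi_S(p)\bigr)\label{sheareq}
\end{equation}
sends solutions of $W(\eta)$ to solutions. These maps form a group isomorphic to $(\mathcal S,+)$. Consequently, $W(\eta)$ has a non-constant explicit self-transformation other than a point transformation if and only if $\eta$ is indefinite.
\end{theorem}
\begin{proof}
The new potential $\tilde u$ is harmonic. Since $e$ is null, $B(\tilde u,\tilde u)=B(u,u)+2B(p,Sp)$, where the last term is the scalar current. Also $\ip e{\tilde u}=p$, and $\chi_S$ is linear in $S$, so composition adds the operators $S$. The last assertion follows on combining this with Theorem \ref{definite}.
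\end{proof}

In the four-dimensional vacuum case, Theorem \ref{definite} excludes such maps. The classical Cayley transform nevertheless turns each $S$ into a B\"acklund transformation with an explicit $\tilde k$.

\begin{theorem}\label{backlund}
Let $n=1$, $\eta=1$ and $S\in\mathcal S$. If $(u,k)$ is a solution and $u=w-Sw$ with $w$ harmonic, then $(w+Sw,\;k+2\chi_S(w))$ is a solution.
\end{theorem}
\begin{proof}
We have $B(w+Sw,w+Sw)-B(w-Sw,w-Sw)=4B(w,Sw)=2\,\dd\chi_S(w)$.
\end{proof}

\begin{remark}\label{axis}
The operators $P,E,Q$ preserve smoothness on the axis, and every term of \eqref{chiS} carries a factor $\rho$. So where $p$, respectively $w$, is smooth on the axis, Theorems \ref{shear} and \ref{backlund} leave the axis value of $k$ unchanged. Unlike \eqref{AMsym}, they preserve a regular axis there.
\end{remark}

\section{Examples Extending Schwarzschild and Five-Dimensional Vacuum Metrics}

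\subsection*{The Schwarzschild Metric}
Take $S=E/\nu$ with $\nu>0$ in Theorem \ref{backlund}. For a seed that decays at infinity, $w=\nu\int_1^\infty s^{-1-\nu}u(s\rho,sz)\,\dd s$ solves $w-Ew/\nu=u$. The new solution is
\begin{equation}
\tilde u=2w-u,\qquad \tilde k=k+\frac2\nu\bigl[\rho^2(w_\rho^2-w_z^2)+2\rho z\,w_\rho w_z\bigr].
\end{equation}
The Schwarzschild potential is that of a rod $|z|\le m$ of density $\hf$. For this seed $w$ has density $\hf(1-|z/m|^\nu)$, and
\begin{equation}
\tilde u=-\int_{-m}^m\frac{\hf-|s/m|^\nu}{\sqrt{\rho^2+(z-s)^2}}\,\dd s .
\end{equation}
This Weyl family is asymptotically flat, has mass $m(\nu-1)/(\nu+1)$, and tends to Schwarzschild as $\nu\to\infty$. The transformation supplies $\tilde k$ for every $\nu$ with no nonlinear quadrature.

\subsection*{Five-Dimensional Vacuum Metrics}
For the metrics \eqref{five}, take $e=(1/\sqrt3,-1)$, so that $p=\sqrt3f+g$. Theorem \ref{shear} then maps any Ricci-flat metric of this form to another one:
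\begin{equation}
f\to f+\frac{Sp}{\sqrt3},\qquad g\to g-Sp,\qquad k\to k+\chi_S(p).
\end{equation}
For $S=\lambda\partial_z$ the change in $k$ is just $2\lambda\rho\,p_\rho p_z$. For $S=\lambda\partial_z^3$ it is $\lambda$ times the expression in \eqref{third}, evaluated on $p$.

Null seeds of the kind considered in \cite{Clement} have $\sqrt3f=g=p/2$ and $k=0$, with $p$ an arbitrary harmonic function. From them we obtain the vacuum solutions
\begin{equation}
\sqrt3f=\hf p+Sp,\qquad g=\hf p-Sp,\qquad k=\chi_S(p).
\end{equation}
For instance, take $p=\sum_im_i/R_i$ with $R_i^2=\rho^2+(z-z_i)^2$, and $S=\lambda\partial_z$. Then
\[
k=2\lambda\rho^2\sum_{i,j}\frac{m_im_j(z-z_j)}{R_i^3R_j^3}.
\]
This vanishes on the axis between the centres, so there are no struts. We make no claim of regularity at the centres themselves.

\subsection*{A Phantom Scalar in Four Dimensions}
Here $\ip uu=(u^1)^2-(u^2)^2$, where $u^1$ is the metric potential and $u^2$ is the normalized phantom field. With $p=u^1+u^2$, every static axisymmetric solution, including the wormholes of \cite{GV}, gives the family $(u^1+Sp,\;u^2-Sp,\;k+\chi_S(p))$, $S\in\mathcal S$.

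\section{Ricci Solitons}

A steady gradient Ricci soliton satisfies $R_{\mu\nu}+\nabla_\mu\nabla_\nu\Phi=0$. The solitons of \cite{AM} come from the correspondence with Einstein--scalar theory in \cite{AW}. We use it in the following form. If $(u,k)$ solves \eqref{W} with $\ip uu=\hf\sum(u^A)^2$, then
\begin{equation}
\dd s^2=\sum_{A=1}^n\pm e^{2u^A}(\dd t^A)^2+\frac{e^{2k}}{\rho}(\dd\rho^2+\dd z^2),\qquad \Phi=\sum_Au^A-\ln\rho\label{soliton}
\end{equation}
is a local steady soliton.

To check this, note that the fibre components of the soliton equation say that each $u^A$ is harmonic, and that the mixed components vanish. In terms of the two-dimensional base metric, the remaining components are
\[
\bar R_{ij}-\bar\nabla_i\bar\nabla_j\ln\rho=\sum_A\partial_iu^A\partial_ju^A .
\]
Their $xx$, $yy$ and $xy$ parts are $k_x=r\ip{u_x}{u_x}$, $k_y=-r\ip{u_y}{u_y}$ and $k_{xy}=-\ip{u_x}{u_y}$. The soliton metrics of \cite{AM} have $n=2$ and $u^2=\ln\rho$.

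Theorem \ref{definite} therefore lists all explicit transformations among the diagonal solitons \eqref{soliton}. Taking instead the conjugate pair $u^{1,2}=f\pm ig$ gives the four-dimensional Lorentzian solitons
\begin{equation}
\dd s^2=G+\frac{e^{2k}}{\rho}(\dd\rho^2+\dd z^2),\qquad \Phi=2f-\ln\rho,
\end{equation}
with $G$ as in \eqref{five} and $\ip uu=f^2-g^2$. This form is indefinite. By Theorem \ref{shear}, each such soliton belongs to the explicit infinite-parameter family
\begin{equation}
\bigl(f+Sp,\;g-Sp,\;k+\chi_S(p)\bigr),\qquad p=f+g,\quad S\in\mathcal S .
\end{equation}

\section{Conclusion}

The explicit transformations of the Weyl system are governed by the sign of its kinetic form. For diagonal vacuum metrics, with or without ordinary scalar fields, they reduce to the point transformations \eqref{group}. In four dimensions, the Akbar--MacCallum symmetry and the scalings are all that can be achieved without integration, beyond translations. In every case there is also an infinite hierarchy of higher symmetries. It gives B\"acklund transformations in the static vacuum case, and infinite-parameter groups of explicit transformations whenever the form is indefinite.

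The results are local and concern analytic formulas. For an indefinite form, Theorem \ref{main} reduces the classification to the algebraic conditions \eqref{crit}; we have exhibited infinitely many solutions of these but have not listed them all. Metrics with an orbit space of dimension greater than two, such as the general metrics of \cite{AS}, lie outside our classification.

\end{document}
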